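\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\wb}{\overline}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title[The Links-Gould invariants at $q=-1$]{The Links-Gould invariants
at $q=-1$ through lowering operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ben-Michael Kohli and Bertrand Patureau-Mirand proved in \cite{KP} that
the Links-Gould invariant $LG^{n,1}$ becomes the $n$-th power of the
Alexander-Conway polynomial at $q=-1$. We give a short proof of their
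theorem. The braiding is determined by one evident formula and by the
fact that it commutes with $n$ lowering operators. At $q=-1$, the $n$-th
tensor power of the Alexander $R$-matrix has the same two properties.
\end{abstract}

\maketitle

\section{Introduction}

Each quantum supergroup $U_q\gl(n|m)$ gives a two-variable invariant
$LG^{n,m}$ of oriented links. A conjecture of David De Wit, Atsushi Ishii
and Jon Links \cite{DWIL} relates these invariants to the
Alexander-Conway polynomial:
$$
LG^{n,m}(L;\tau,e^{\mathbf{i}\pi/m})=\Delta_L(\tau^{2m})^n .
$$
The case $n=1$ is settled in \cite{DWIL}. For $m=1$, Kohli \cite{Ko}
treated $n=2,3$ by comparing explicit $R$-matrices with exterior powers
of Burau representations. The case $(2,1)$ is also visible in the recent
determinant formula of Harper and Kohli \cite{HK}, see \cite{CHKT}.
To our knowledge, the only proof for all $n$ of
$$
LG^{n,1}(L;\tau,-1)=\Delta_L(\tau^2)^n
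$$
is that of Kohli and Patureau-Mirand \cite{KP}. They show that at $q=-1$
the braiding splits into $n$ copies of the Alexander $R$-matrix, and then
take traces. To obtain the splitting, they bosonize an integral form of
$U_q\gl(n|1)$ and find $n$ commuting subalgebras in a quotient of it,
using the Poincar\'e-Birkhoff-Witt theorem and the commutation rules of
the root vectors. They then control the poles of the $q$-exponentials in
the universal $R$-matrix, and compare Cartan factors and pivots by
density arguments.

Here we obtain the same splitting without any of these steps. Let $V$ be
the representation defining $LG^{n,1}$ and $v_0$ its highest weight
vector. On $v_0\otimes V$ the braiding is a weighted flip, and
$v_0\otimes V$ generates $V\otimes V$ under the simple lowering
operators, with no denominators (Lemma \ref{L:gen}). This one observation
shows that the braiding can be evaluated at $q=-1$, and it also
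identifies the value (Proposition \ref{P:split}). We take from the
literature only the ribbon structure that defines $LG^{n,1}$ and the
skein characterization of $\Delta_L$. Of the universal $R$-matrix we need
only the triangular shape.

Several of the ingredients are familiar. Finding an $R$-matrix from its
intertwining relations goes back to Jimbo \cite{Ji}, and Lusztig proves
integrality from generation by extremal vectors for ordinary quantum
groups \cite[Chapters 23--24]{Lu}. The description of the Alexander
$R$-matrix by the Burau matrix acting on an exterior algebra is classical
(\cite{KS}, \cite[Appendix C]{Oh}), and was brought to this problem in
\cite{Ko}. Our model of $V$ is a variant of the usual $q$-oscillator
constructions, see \cite{FSV}. The final passage from the splitting to
the invariants is as in \cite{KP}.

We do not address the conjecture for $m\ge2$.

\section{An exterior algebra for the Alexander polynomial}

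We first fix the normalization of $\Delta_L$. Then we recall its
$R$-matrix and exhibit two symmetries of it. In this section the ground
ring is $\Z[\tau^{\pm1}]$, and tensor products are ordinary ones, with no
sign rule.

\subsection{The Alexander-Conway polynomial}\label{S:Alex}

Set $t^{1/2}=\tau$. Then $\Delta_L(\tau^2)$ is the unique invariant of
oriented links that equals $1$ on the unknot and satisfies
\begin{equation}\label{eq:skein}
\Delta_{L_+}-\Delta_{L_-}=(\tau^{-1}-\tau)\,\Delta_{L_0}
\end{equation}
for every Conway triple. Every such triple consists of the closures of
$\beta\sigma_i$, $\beta\sigma_i^{-1}$ and $\beta$, for some braid $\beta$
and some Artin generator $\sigma_i$. For both facts, see
\cite[Section 3.4]{KaTu}.

\subsection{The Burau automorphism and its symmetries}

Let $\Lambda$ be the exterior algebra of the free module $Z$ with basis
$(x,y)$. Let $B$ be the algebra automorphism of $\Lambda$ given by the
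Burau matrix,
$$
B(x)=(1-\tau^2)x+\tau y,\qquad B(y)=\tau x ,
$$
and set $r=\tau^{-1}B$. In the basis $(1,y,x,xy)$,
\begin{equation}\label{eq:r}
r=\begin{pmatrix}
\tau^{-1}&0&0&0\\
0&0&1&0\\
0&1&\tau^{-1}-\tau&0\\
0&0&0&-\tau
\end{pmatrix},
\qquad\text{so}\qquad r-r^{-1}=(\tau^{-1}-\tau)\Id .
\end{equation}
Write $m_z$ for left multiplication by $z\in Z$, and $\partial_\xi$ for
contraction with $\xi\in Z^*$, that is, for the odd derivation of
$\Lambda$ extending $\xi$. Let $\partial_x,\partial_y$ be the
contractions with the basis dual to $(x,y)$. For $i,j\in\{0,1\}$,
\begin{equation}\label{eq:md}
\begin{aligned}
m_x(x^iy^j)&=x^{i+1}y^j, &\qquad m_y(x^iy^j)&=(-1)^i\,x^iy^{j+1},\\
\partial_x(x^iy^j)&=i\,y^j, & \partial_y(x^iy^j)&=(-1)^i\,j\,x^i .
\end{aligned}
\end{equation}

\begin{lemma}\label{L:sym}
The map $r$ commutes with $m_x+\tau m_y$, and the map $r\otimes r$
commutes with $m_x\otimes\partial_x+m_y\otimes\partial_y$.
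\end{lemma}

\begin{proof}
Since $B$ is an algebra automorphism preserving $Z$, we have
$r\,m_z\,r^{-1}=m_{B(z)}$ and
$r\,\partial_\xi\,r^{-1}=\partial_{\xi\circ B^{-1}}$. The first claim
follows from $B(x+\tau y)=x+\tau y$. The second operator is the image of
the canonical element of $Z\otimes Z^*$ under
$z\otimes\xi\mapsto m_z\otimes\partial_\xi$, and that element is fixed by
every automorphism of $Z$.
\end{proof}

\section{A lattice preserved by the braiding of $U_q\gl(n|1)$}

\subsection{Ribbon Hopf superalgebra $U_q\gl(n|1)$}

Fix $n\ge1$. We work over $\C[[h]]$, with $q=e^h$ and
$[z]_q=(q^z-q^{-z})/(q-q^{-1})$. The superalgebra $U_q\gl(n|1)$ has
generators $H_1,\dots,H_{n+1}$ and $E_a,F_a$ for $1\le a\le n$, of which
only $E_n$ and $F_n$ are odd.\footnote{The conventions are those of
\cite{KP}, where our $H_i$, $E_a$, $F_a$, $K_a$ are written $E^i_i$,
$E^a_{a+1}$, $E^{a+1}_a$, $K_aK_{a+1}^{-1}$.} Put
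$K_a=q^{H_a-H_{a+1}}$ for $a<n$, and $K_n=q^{H_n+H_{n+1}}$. In terms of
super commutators, the relations are
\begin{gather*}
[H_i,E_a]=(\delta_{i,a}-\delta_{i,a+1})E_a,\qquad
[H_i,F_a]=-(\delta_{i,a}-\delta_{i,a+1})F_a,\\
[H_i,H_j]=0,\qquad
[E_a,F_b]=\delta_{a,b}\,\frac{K_a-K_a^{-1}}{q-q^{-1}},
\end{gather*}
together with the Serre relations, for $X=E$ and for $X=F$:
\begin{gather*}
X_n^2=0,\qquad X_aX_b=X_bX_a\quad\text{if }|a-b|\ge2,\\
X_a^2X_b-[2]_q\,X_aX_bX_a+X_bX_a^2=0\quad\text{if }|a-b|=1,\ a\ne n.
\end{gather*}
The $H_i$ are primitive, and
$$
\Delta(E_a)=E_a\otimes K_a+1\otimes E_a,\qquad
\Delta(F_a)=F_a\otimes1+K_a^{-1}\otimes F_a .
$$

The definition of $LG^{n,1}$ rests on the following standard facts
(\cite{KT,Ya}, see also \cite[Section 1]{GP}). The representations that
are free of finite rank over $\C[[h]]$ form a ribbon category, with pivot
$$
K_{2\rho}=q^{\sum_{i\le n}(n-2i)H_i-nH_{n+1}} .
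$$
Its braiding $c$ is the action of a universal $R$-matrix followed by the
super flip. This $R$-matrix has the triangular shape
\begin{equation}\label{eq:tri}
q^{\sum_{i\le n}H_i\otimes H_i-H_{n+1}\otimes H_{n+1}}
\Big(1\otimes1+\sum_jX_j\otimes Y_j\Big),
\end{equation}
where each $X_j$ is a nonempty product of generators $E_a$.

\subsection{The representation $V(0^n,\alpha)$ on binary words}

Fix an irrational number $\alpha$ and set $\tau=q^{-\alpha}$. The series
$q^j\tau^k=e^{(j-k\alpha)h}$, for $j,k\in\Z$, are linearly independent.
So $\A=\Z[q^{\pm1},\tau^{\pm1}]\subset\C[[h]]$ is a ring of Laurent
polynomials in two independent variables.

Let $V$ be the free $\C[[h]]$-module with basis $(v_s)$ indexed by the
words $s=s_1\cdots s_n\in\{0,1\}^n$. Give $v_s$ the parity of
$|s|=\sum_is_i$, and write $v_0$ for $v_{0\cdots0}$. Define
\begin{align*}
H_iv_s&=-s_iv_s\quad(i\le n), & H_{n+1}v_s&=(\alpha+|s|)v_s,\\
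F_av_{\cdots01\cdots}&=v_{\cdots10\cdots}, &
E_av_{\cdots10\cdots}&=v_{\cdots01\cdots}\quad(a<n),\\
F_nv_{p0}&=v_{p1}, & E_nv_{p1}&=[\alpha+|p|]_q\,v_{p0}.
\end{align*}
In the second line the letters shown are in positions $a$ and $a+1$, and
in the third $p$ is a word of length $n-1$. On all other basis vectors,
$E_a$ and $F_a$ act by zero. In particular,
\begin{equation}\label{eq:K}
K_av_s=q^{s_{a+1}-s_a}v_s\quad(a<n),\qquad
K_nv_s=q^{\alpha+|s|-s_n}v_s .
\end{equation}

\begin{lemma}\label{L:V}
These formulas define the irreducible representation of $U_q\gl(n|1)$ of
highest weight $(0^n,\alpha)$. Each $v_s$ is the image of $v_0$ under a
product of generators $F_a$.
\end{lemma}

\begin{proof}
The relations involving the $H_i$ are immediate, and the one for
$[E_a,F_a]$ follows from \eqref{eq:K}. Generators whose indices differ by
at least $2$ commute, since they change disjoint sets of letters and
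those of index at most $n-2$ preserve $|p|$. If $|a-b|=1$, then $E_a$ and
$F_b$ change the letter in position $\max(a,b)$ in the same direction, so
$E_aF_b=F_bE_a=0$. Clearly $X_a^2=0$ for all $a$. Finally $X_aX_bX_a=0$
if $|a-b|=1$ and $a<n$, because $X_a$ changes two letters and $X_b$ can
restore only one of them. Thus all the relations hold.

If $s\neq0$ has its last $1$ in position $a$, then $v_s=F_av_{s'}$ for a
lexicographically smaller word $s'$. The second claim follows by
induction. Each of these steps is reversed by $E_a$, up to a unit of
$\C[[h]]$, and the $v_s$ have distinct weights. So $V$ is irreducible
(modulo $h$, or after inverting $h$), and its highest weight vector is
$v_0$.
\end{proof}

\subsection{The braiding on $v_0\otimes V$}

Closing a strand colored by $V$ amounts to taking a trace against the
product $\mu$ of the parity operator and the pivot:
\begin{equation}\label{eq:mu}
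\mu v_s=(-1)^{|s|}K_{2\rho}v_s
=(-1)^{|s|}\,\tau^n\,q^{-2\sum_i(n-i)s_i}\,v_s .
\end{equation}
Since $v_0$ is even and is killed by every $E_a$, Equation \eqref{eq:tri}
gives
$$
c(v_0\otimes v_u)=q^{-\alpha^2}\tau^{|u|}\,v_u\otimes v_0
$$
for every word $u$. The twist of $V$ is the scalar $\theta$ given by the
partial trace $\trace_2((\Id\otimes\mu)c)=\theta\Id_V$. When this partial
trace is evaluated on $v_0$, only $u=0$ contributes, so
$\theta=q^{-\alpha^2}\tau^n$. Hence the normalized braiding
$R=\theta^{-1}c$ of $V\otimes V$ satisfies
\begin{equation}\label{eq:init}
R(v_0\otimes v_u)=\tau^{|u|-n}\,v_u\otimes v_0 .
\end{equation}

Being a morphism of representations, $R$ commutes with the operator
$\Phi_a$ by which $\Delta(F_a)$ acts on $V\otimes V$. By \eqref{eq:K},
\begin{equation}\label{eq:Phi}
\Phi_a(v_s\otimes v_u)=F_av_s\otimes v_u+\kappa_a(s)\,v_s\otimes F_av_u,
\end{equation}
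where
$$
\kappa_a(s)=q^{s_a-s_{a+1}}\quad(a<n),\qquad
\kappa_n(s)=(-1)^{|s|}\,\tau\,q^{s_n-|s|}.
$$
The sign in $\kappa_n(s)$ comes from moving the odd generator $F_n$ past
$v_s$.

\subsection{$R$ can be evaluated at $q=-1$}

Let $M\subset V\otimes V$ be the free $\A$-module spanned by the
$v_s\otimes v_u$. It is stable under the $\Phi_a$.

\begin{lemma}\label{L:gen}
Let $N\subset M$ be an $\A$-submodule stable under
$\Phi_1,\dots,\Phi_n$. If $N$ contains all the $v_0\otimes v_u$, or all
the $v_s\otimes v_0$, then $N=M$.
\end{lemma}

\begin{proof}
Each $\kappa_a(s)$ is a unit of $\A$. So if $v_s\otimes v_u\in N$,
Equation \eqref{eq:Phi} shows that
$$
F_av_s\otimes v_u\in N\iff v_s\otimes F_av_u\in N .
$$
Recall that $F_a$ sends a basis vector to a basis vector or to zero.
Thus, if $N$ contains $v_s\otimes v_u$ for all $u$, it contains
$F_av_s\otimes v_u$ for all $u$. Starting from $s=0$ we reach every word
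$s$, by Lemma \ref{L:V}. The second case is the same with the two factors
exchanged.
\end{proof}

\begin{cor}\label{C:int}
Both $R$ and $R^{-1}$ preserve $M$.
\end{cor}

\begin{proof}
The submodules $\{w\in M: Rw\in M\}$ and $\{w\in M: R^{-1}w\in M\}$ are
stable under the $\Phi_a$. By \eqref{eq:init}, the first contains all the
$v_0\otimes v_u$ and the second contains all the $v_u\otimes v_0$.
\end{proof}

From now on, a bar denotes reduction of $\A$-modules and $\A$-linear maps
modulo $q+1$. It sets $q=-1$ and leaves $\tau$ as a free variable.

\section{The Links-Gould invariants and their specialization}

\subsection{The invariants $LG^{n,1}$}

Let $\Psi_n$ be the representation of the braid group on $\ell$ strands
in which $\sigma_i$ acts on $V^{\otimes\ell}$ by
$\Id^{\otimes(i-1)}\otimes R\otimes\Id^{\otimes(\ell-i-1)}$. As $R$ is
even, no sign occurs here. For a braid $\beta$ with closure $L$, put
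$$
T_n(\beta)=(\Id\otimes\mu^{\otimes(\ell-1)})\circ\Psi_n(\beta).
$$
The Links-Gould invariant is the Reshetikhin-Turaev invariant of $L$
colored by $V$, with one strand cut open and the framing normalized
\cite{DWIL,GP,KP}. In other words, it is the link invariant defined by
\begin{equation}\label{eq:LG}
\trace_{2,\dots,\ell}\,T_n(\beta)=LG^{n,1}(L;\tau,q)\,\Id_V .
\end{equation}
By Corollary \ref{C:int} and \eqref{eq:mu}, the matrix of $T_n(\beta)$
has entries in $\A$. So $LG^{n,1}(L;\tau,q)$ lies in $\A$, and its value
at $q=-1$ can be computed from $\wb R$ and $\wb\mu$.

\subsection{Proof of the specialization}

\begin{theo}[Kohli and Patureau-Mirand]\label{main}
For every $n\ge1$ and every oriented link $L$ in $S^3$,
$$
LG^{n,1}(L;\tau,-1)=\Delta_L(\tau^2)^n .
$$
In the variables $t_0=\tau^2$ and $t_1=q^2\tau^{-2}$, this reads
$LG^{n,1}(L;t_0,t_0^{-1})=\Delta_L(t_0)^n$.
\end{theo}

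We first compute $\wb R$. Identify $\wb M$ with the ordinary tensor power
$\Lambda^{\otimes n}$ by
$$
v_s\otimes v_u\longmapsto
x^{s_1}y^{u_1}\otimes\dots\otimes x^{s_n}y^{u_n}.
$$

\begin{prop}\label{P:split}
Under this identification, $\wb R=r^{\otimes n}$.
\end{prop}

\begin{proof}
At $q=-1$ we have $\kappa_a(s)=(-1)^{s_a}(-1)^{s_{a+1}}$ for $a<n$, and
$\kappa_n(s)=(-1)^{s_n}\tau$. These are exactly the signs that appear in
\eqref{eq:md}, so \eqref{eq:Phi} becomes
\begin{align*}
\wb\Phi_a&=m_x\otimes\partial_x+m_y\otimes\partial_y
&&\text{acting on the factors $a$ and $a+1$}\quad(a<n),\\
\wb\Phi_n&=m_x+\tau m_y
&&\text{acting on the factor $n$.}
\end{align*}
By Lemma \ref{L:sym}, $r^{\otimes n}$ commutes with every $\wb\Phi_a$.
So does $\wb R$, and therefore
$$
N=\{w\in M:\ \wb R\,\wb w=r^{\otimes n}\,\wb w\}
$$
is an $\A$-submodule stable under the $\Phi_a$. Since $r(1)=\tau^{-1}$
and $r(y)=x$, the map $r^{\otimes n}$ sends $v_0\otimes v_u$ to
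$\tau^{|u|-n}v_u\otimes v_0$. By \eqref{eq:init}, $N$ contains all the
$v_0\otimes v_u$. Lemma \ref{L:gen} now gives $N=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The basis vectors of $V^{\otimes\ell}$ are indexed by arrays of zeros and
ones with $\ell$ rows and $n$ columns, one row for each strand. A single
column indexes a basis vector of the same space for $n=1$. Reading arrays
by columns thus identifies the module on which $\wb T_n(\beta)$ acts with
the $n$-th tensor power of the one on which $\wb T_1(\beta)$ acts.

Proposition \ref{P:split} says that
$\wb\Psi_n(\sigma_i)=\wb\Psi_1(\sigma_i)^{\otimes n}$, and \eqref{eq:mu}
says that $\wb\mu=\operatorname{diag}(\tau,-\tau)^{\otimes n}$. Hence
$\wb T_n(\beta)=\wb T_1(\beta)^{\otimes n}$ for every braid $\beta$.
Taking full traces and using \eqref{eq:LG}, we find
$$
2^n\,LG^{n,1}(L;\tau,-1)=\big(2\,LG^{1,1}(L;\tau,-1)\big)^n .
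$$

It remains to treat $n=1$, where $\wb R=r$. The link invariant
$LG^{1,1}(L;\tau,-1)$ equals $1$ on the unknot. By \eqref{eq:r}, it
satisfies \eqref{eq:skein} on the closures of $\beta\sigma_i$,
$\beta\sigma_i^{-1}$ and $\beta$. By Section \ref{S:Alex}, it is
$\Delta_L(\tau^2)$.
\end{proof}

\begin{rem}
Our braiding is that of \cite{KP}, and the sign in \eqref{eq:skein} is
the one given by the Alexander $R$-matrix used there, which is
\eqref{eq:r}. One may instead use $R^{-1}$ and the opposite sign in
\eqref{eq:skein}, as in \cite{DWIL}. This replaces $L$ by its mirror
image on both sides, so the theorem is unchanged.
\end{rem}

\begin{rem}
As in \cite{KP}, we have read $t_0t_1=1$ as $q=-1$. Lemma \ref{L:gen}
also shows that the choice $q=1$ gives the same value. Let a prime denote
the substitution $q\mapsto-q$, with $\tau$ fixed, in a matrix over $\A$.
Let $J$ and $S_i$ multiply $v_s\otimes v_u$ by
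$(-1)^{\sum_{j<k}s_ju_k}$ and $(-1)^{s_i+u_i}$ respectively. Equation
\eqref{eq:Phi} gives
$$
\Phi_a=S_{a+1}J\Phi_a'J\quad(a<n),\qquad \Phi_n=J\Phi_n'J .
$$
The maps $R$ and $R'$ preserve weights, that is, the sum $s+u\in\Z^n$. So
$JR'J$ commutes with the $\Phi_a$. It also satisfies \eqref{eq:init}, and
hence equals $R$. As the exponent defining $J$ is bilinear, the diagonal
operator $\prod_{1\le j<k\le\ell}J_{jk}$, where $J_{jk}$ acts on strands
$j$ and $k$, conjugates $T_n(\beta)'$ to $T_n(\beta)$. Thus
$LG^{n,1}(L;\tau,q)$ is even in $q$.
\end{rem}

\end{document}
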